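\documentclass[a4paper,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{\mathopen{|\mkern-2mu|\mkern-2mu|}#1\mathclose{|\mkern-2mu|\mkern-2mu|}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The geometry of Read's space without the bidual norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kadets, L\'opez-P\'erez and Mart\'{\i}n proved that Read's renorming $\cR$ of $c_0$ has a strictly convex bidual and a $2/3$-rough dual, and that it is weakly locally uniformly rotund. We derive these three results from two elementary lemmas on sequences. The norm of $\cR^{**}$ is never computed: its strict convexity follows from Goldstine's theorem and a single summand of Read's norm. Weak local uniform rotundity then follows, by one triangle inequality, from the lemma which gives roughness.
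\end{abstract}

\maketitle

\section{Introduction}

C.~J.~Read \cite{Read} found a renorming $\cR$ of $c_0$ which is a counterexample to a question of I.~Singer \cite{Singer}:
\begin{itemize}
\item[(S)] Must an infinite-dimensional Banach space have a proximinal subspace of codimension two?
\end{itemize}
Here a subspace is \emph{proximinal} when every vector has a nearest point in it. M.~Rmoutil \cite[Theorem~4.2]{Rmoutil} then showed that $\cR$ is also a counterexample to a question of G.~Godefroy \cite[Problem~III]{Godefroy}:
\begin{itemize}
\item[(G)] Must the dual of an infinite-dimensional Banach space have a two-dimensional subspace consisting of norm-attaining functionals?
\end{itemize}

The geometry of $\cR$ was studied by V.~Kadets, G.~L\'opez-P\'erez and M.~Mart\'{\i}n \cite{KLM}. This note gives a simpler proof of their main result, which has three parts:
\begin{itemize}
\item[(a)] $\cR^{**}$ is strictly convex; hence $\cR^*$ is smooth and $\cR$ is strictly convex;
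\item[(b)] the norm of $\cR^*$ is $2/3$-rough, and all non-empty relatively weakly open subsets of the unit ball of $\cR$ have diameter at least $2/3$;
\item[(c)] $\cR$ is weakly locally uniformly rotund, although not locally uniformly rotund.
\end{itemize}
As explained in \cite{KLM}, either (a) or (c) allows one to pass from Read's theorem to Rmoutil's.

In \cite{KLM}, the proof of (a) starts by identifying the norm of $\cR^{**}$, either by computing the weak$^*$ closure of the unit ball or by local reflexivity for operators. The same authors and D.~Werner later observed that the formula follows more quickly from a description of the dual ball, and used it to obtain (a) for a related class of norms \cite[Lemma~2.1 and Proposition~3.4]{KLMW}. We omit this step, and describe neither the dual nor the bidual ball. Our tool, Lemma~\ref{lem-dependent}, is the sign argument from the Claim in Rmoutil's proof of \cite[Theorem~4.2]{Rmoutil}. He compares a sequence with a fixed vector. The observation here is that, when both vectors are allowed to move, Goldstine's theorem gives (a) at once.

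For (c), the sign argument only shows that a certain weak limit is a multiple $ax$ of the expected limit $x$, and the work lies in proving that $a=1$. In \cite[Theorem~9]{KLM} this is done by splitting the norm into its summands, evaluating two limits of supremum norms, solving the resulting equation between maxima, and substituting back. For another norm on $c_0$, S.~Draga \cite[Section~2]{Draga} had earlier handled the same step by extracting a subsequence with a common norming coordinate. We need no further analysis of the norm at this point: the lemma already required for (b), Lemma~\ref{lem-flat}, and the triangle inequality give $7-a\leq 6$.

Lemma~\ref{lem-flat} itself is a special case of \cite[Remark~2 and Lemma~7]{KLM}, and reflects the property $(m_\infty)$ of $c_0$ studied in \cite{KaltonWerner}; we prove it directly. Our proof of (b) uses the same kind of perturbations as \cite[Theorem~6]{KLM}. The only saving there is that testing against the coordinate functionals removes the error terms.

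All spaces are real. The symbols $B_X$ and $S_X$ stand for the closed unit ball and the unit sphere of $X$. We write $x(k)$ for the $k$-th coordinate of a sequence $x$, $(e_n)$ and $(e_n^*)$ for the unit vectors of $c_0$ and $\ell_1$, and $\langle\cdot,\cdot\rangle$ for the pairing of $\ell_\infty$ with $\ell_1$.

We close the introduction with Read's construction. Let $(u_n)_{n\in\N}$ run through the finitely supported rational sequences, taking each value infinitely often. Fix positive integers $a_1<a_2<\cdots$ with $a_n\geq\|u_n\|_1$ and, when $u_n\neq0$, $a_n>\max\supp u_n$. Put
$$
w_n=2^{-a_n^2}(u_n-e^*_{a_n})\in\ell_1 .
$$
Then $\cR$ is $c_0$ with the norm
\begin{equation}\label{eq-norm}
\tn{x}=\|x\|_\infty+q(x),\qquad\text{where}\quad q(x)=\sum_{n\in\N}|\langle x,w_n\rangle|.
\end{equation}
Since $\sum_n\|w_n\|_1\leq\sum_{k\geq1}(k+1)2^{-k^2}<2$, this series converges uniformly on bounded sets, and
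\begin{equation}\label{eq-equiv}
\|x\|_\infty\leq\tn{x}\leq3\|x\|_\infty\qquad(x\in\cR).
\end{equation}
Thus $\cR^*$ and $\cR^{**}$ are $\ell_1$ and $\ell_\infty$ under equivalent norms, which we also denote by $\tn{\cdot}$. About the bidual we use only general facts: its norm is weak$^*$ lower semicontinuous, $B_{\cR^{**}}$ is weak$^*$ compact and metrizable (as $\cR^*$ is separable), and $B_\cR$ is weak$^*$ dense in $B_{\cR^{**}}$ (Goldstine's theorem).

\section{The results}

We begin with the two-sequence form of Rmoutil's argument.

\begin{lemma}\label{lem-dependent}
Let $(x_m)$ and $(y_m)$ be sequences in $B_\cR$ with weak$^*$ limits $\bar x,\bar y\in\ell_\infty$. If $\tn{x_m+y_m}\longrightarrow2$, then $\bar x$ and $\bar y$ are linearly dependent.
\end{lemma}

\begin{proof}
Otherwise $u\longmapsto(\langle\bar x,u\rangle,\langle\bar y,u\rangle)$ maps $\ell_1$ onto $\R^2$. As the $u_n$ are dense in $\ell_1$, there is $n$ with $\langle\bar x,u_n\rangle>1$ and $\langle\bar y,u_n\rangle<-1$. The coordinates of $\bar x$ and $\bar y$ lie in $[-1,1]$, so $s=\langle\bar x,w_n\rangle$ is positive and $t=\langle\bar y,w_n\rangle$ is negative. Applying the triangle inequality to every summand of \eqref{eq-norm} except the one containing this $w_n$, we obtain
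$$
\tn{x_m+y_m}\leq2-|\langle x_m,w_n\rangle|-|\langle y_m,w_n\rangle|+|\langle x_m+y_m,w_n\rangle|.
$$
The right-hand side tends to $2-|s|-|t|+|s+t|<2$, a contradiction.
\end{proof}

A Banach space is \emph{strictly convex} when any two unit vectors whose sum has norm $2$ are equal.

\begin{theorem}[{\cite[Theorem~4]{KLM}}]\label{thm-bidual}
$\cR^{**}$ is strictly convex.
\end{theorem}

\begin{proof}
Let $\bar x,\bar y\in S_{\cR^{**}}$ satisfy $\tn{\bar x+\bar y}=2$. By Goldstine's theorem they are weak$^*$ limits of sequences $(x_m)$ and $(y_m)$ in $B_\cR$, and $\tn{x_m+y_m}\longrightarrow2$ by lower semicontinuity. Lemma~\ref{lem-dependent} gives $\bar y=\pm\bar x$. Since $\bar x+\bar y\neq0$, we have $\bar y=\bar x$.
\end{proof}

In particular, no unit vector of $\cR^*$ is normed by two different elements of $S_{\cR^{**}}$, since their sum would have norm $2$. This says that $\cR^*$ is \emph{smooth}; equivalently, its norm is G\^ateaux differentiable away from the origin \cite[Section~I.1]{DGZ}. Strict convexity also passes to subspaces, so (a) is proved.

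\begin{corollary}
$\cR^*$ is smooth and $\cR$ is strictly convex.
\end{corollary}

We turn to (b). Given $\eps>0$, the norm of $X$ is called \emph{$\eps$-rough} when
$$
\limsup_{\|h\|\to0}\frac{\|x+h\|+\|x-h\|-2\|x\|}{\|h\|}\geq\eps\qquad(x\in X).
$$
Such a norm has no point of Fr\'echet differentiability, because at such a point the quotient would tend to $0$.

\begin{theorem}[{\cite[Theorem~6]{KLM}}]\label{thm-rough}
$\cR^*$ has a $2/3$-rough norm.
\end{theorem}

The reason is that small weakly null perturbations of a unit vector do not change its norm in the limit.

\begin{lemma}\label{lem-flat}
Let $x\in S_\cR$, and let $(z_m)$ be a weakly null sequence in $\cR$ with $\|z_m\|_\infty\leq1/3$ for all $m$. Then $\tn{x+z_m}\longrightarrow1$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. Only finitely many $k$ satisfy $|x(k)|>\eps$. Hence, once $m$ is large, for every $k$ one of the numbers $|x(k)|$, $|z_m(k)|$ is at most $\eps$. The other is at most $\|x\|_\infty$, since $\|x\|_\infty\geq1/3$ by \eqref{eq-equiv}. So, for large $m$,
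$$
\tn{x+z_m}\leq\|x\|_\infty+\eps+q(x)+q(z_m)=1+\eps+q(z_m).
$$
The series for $q(z_m)$ converges uniformly in $m$ and each term tends to $0$, so $q(z_m)\longrightarrow0$. Thus $\limsup_m\tn{x+z_m}\leq1$, while $\liminf_m\tn{x+z_m}\geq1$ by weak lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rough}]
Let $f\in\cR^*$ and $t>0$. For each $x\in S_\cR$ and either choice of sign, Lemma~\ref{lem-flat} gives
$$
\liminf_m\tn{f\pm te_m^*}\geq\lim_m\frac{\langle x\pm\frac13e_m,\,f\pm te_m^*\rangle}{\tn{x\pm\frac13e_m}}=\langle x,f\rangle+\frac t3,
$$
because $x(m)$ and $f(m)$ tend to $0$. Take the supremum over $x$ and add the two inequalities:
$$
\liminf_m\bigl(\tn{f+te_m^*}+\tn{f-te_m^*}-2\tn{f}\bigr)\geq\frac{2t}{3}.
$$
This proves the theorem, since $0<\tn{te_m^*}\leq t$ by \eqref{eq-equiv} and $t$ is arbitrarily small.
\end{proof}

The same vectors give the second half of (b).

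\begin{corollary}[{\cite[Corollary~8]{KLM}}]\label{cor-open}
If $W\subset B_\cR$ is non-empty and relatively weakly open, then its diameter is at least $2/3$.
\end{corollary}

\begin{proof}
As $\cR$ is infinite-dimensional, $W$ contains some $x\in S_\cR$. By Lemma~\ref{lem-flat}, the unit vectors
\begin{equation}\label{eq-vectors}
x_m^\pm=\frac{x\pm\frac13e_m}{\tn{x\pm\frac13e_m}}
\end{equation}
converge weakly to $x$, so they eventually belong to $W$. Moreover, $\tn{x_m^+-x_m^-}\geq x_m^+(m)-x_m^-(m)\longrightarrow2/3$.
\end{proof}

It remains to prove (c). A space $X$ is \emph{weakly locally uniformly rotund} (WLUR) when the conditions $x,y_m\in S_X$ and $\|x+y_m\|\longrightarrow2$ force $(y_m)$ to converge weakly to $x$. It is \emph{locally uniformly rotund} (LUR) when they force convergence in norm.

\begin{theorem}[{\cite[Theorem~9]{KLM}}]\label{thm-wlur}
$\cR$ is WLUR.
\end{theorem}

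\begin{proof}
Let $x,y_m\in S_\cR$ and $\tn{x+y_m}\longrightarrow2$. Since $B_{\cR^{**}}$ is weak$^*$ compact and metrizable, it suffices to show that every weak$^*$ convergent subsequence, still denoted by $(y_m)$, has limit $x$. By Lemma~\ref{lem-dependent} with $x_m=x$, the limit is $ax$ for some $a\in[-1,1]$. The vectors $z_m=(y_m-ax)/6$ are then weakly null and satisfy $\|z_m\|_\infty\leq1/3$. The triangle inequality gives
$$
6\tn{x+z_m}=\tn{(6-a)(x+y_m)-(5-a)y_m}\geq(6-a)\tn{x+y_m}-(5-a).
$$
Letting $m\to\infty$ and using Lemma~\ref{lem-flat}, we get $6\geq7-a$. Hence $a=1$.
\end{proof}

Finally, weak convergence cannot be replaced by norm convergence at any point of the sphere.

\begin{remark}
$\cR$ is not LUR. Indeed, for any $x\in S_\cR$ the unit vectors $x_m^+$ of \eqref{eq-vectors} converge weakly to $x$, so $\tn{x+x_m^+}\longrightarrow2$ by lower semicontinuity. However, $\tn{x_m^+-x}\geq x_m^+(m)-x(m)\longrightarrow1/3$.
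\end{remark}

\end{document}
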